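\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fF}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\erh}{{\rm Ehrhart}}

\begin{document}
\title[Magic squares and powers of two]{Magic squares, special simplices
and powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Athanasiadis that the Ehrhart
$h$-vector of an integer polytope is the $h$-vector of a simplicial
polytope, provided that some unimodular pulling triangulation starts with
the vertices of a special simplex. The simplicial polytope is given by a
formula: one factors out the special vertices and divides the $j$th vertex
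by $1-2^{-j}$. Its faces are found from the fact that a power of two exceeds
any finite sum of distinct smaller ones. Stanley's unimodality conjecture
for magic squares then follows from the $g$-theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $H_n(r)$ count the $n \times n$ matrices of nonnegative integers in which
every row and every column adds up to $r$. Such matrices are known as
\emph{magic squares}. Ehrhart \cite{Eh} and Stanley \cite{St1} showed that
$H_n(r)$ depends polynomially on $r$, and Stanley conjectured
\cite[Section I.1]{St4} that the numerator of its generating function has
unimodal coefficients. The conjecture was settled in the following stronger
form.

\begin{theorem} {\rm (Athanasiadis \cite[Corollary 3.6]{At})}
For every $n \ge 1$ there is a simplicial polytope of dimension
$d = (n-1)(n-2)$ whose $h$-vector $(h_0,\dots,h_d)$ satisfies
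\[ \sum_{r \ge 0} \, H_n(r) \, t^r =
\frac{h_0 + h_1 t + \cdots + h_d t^d}{(1-t)^{(n-1)^2+1}}. \]
Consequently $h_0 \le h_1 \le \cdots \le h_{\lfloor d/2 \rfloor}$.
\label{thm:magic}
\end{theorem}

This is a special case of the main theorem of \cite{At}, Theorem 3.5 there,
which concerns integer polytopes with a special simplex. The purpose of this
paper is to give a simpler proof of that theorem in its entirety (Theorem
\ref{thm:main}). The simplification comes from writing the simplicial
polytope down. For magic squares, list the permutation matrices as
$v_1, v_2,\dots,v_{n!}$, starting with the $n$ powers of an $n$-cycle. The
polytope is the convex hull of the points
\[ \frac{v_j}{1-2^{-j}}, \qquad j > n, \]
taken modulo the linear span of $v_1,\dots,v_n$. The same formula works in
general, and one estimate with a geometric series verifies it.

Let us compare this with the earlier proofs. In \cite{At} the special simplex
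is split off from a pulling triangulation by induction. Three outside results
are then applied: Stanley's formula for the Ehrhart series of such a
triangulation \cite{St2}, a proposition of Reiner and Welker on quotient
polytopes \cite{RW}, and the theorem that pulling a vertex of a boundary
complex produces another boundary complex \cite{McS}. Bruns and R\"omer
\cite{BR} treat the larger class of Gorenstein polytopes with a regular
unimodular triangulation. They pass to a reflexive polytope, prove with
initial ideals that a modified triangulation is regular, and take a section
of a cone over the graph of a convex function. The existence of the simplicial
polytope can also be deduced, in a standard way, by proving that pulling
triangulations are regular and taking a face figure of the lifted polytope.
Adiprasito, Papadakis and Petrotou \cite{APP} use generic Lefschetz theory
to obtain the numerical conclusions for all Gorenstein polytopes with the
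integer decomposition property. We do not reprove these generalizations. On
the other hand, our argument needs none of the tools just listed, and it has
no limiting process or sufficiently small parameter. As in \cite{At, BR},
the $g$-theorem is quoted at the end to pass from the polytope to the
inequalities.

Several ideas are borrowed. The join decomposition in Lemma \ref{lem:join}
and the projection along the special simplex come from \cite{At, RW}. Weights
which vanish on the special vertices and are close to $1$ on the others occur
in the proof of \cite[Corollary 8]{BR}. Lemma \ref{lem:lex} is a form of the
familiar link between pulling, lexicographic orders and rapidly decreasing
weights; see \cite{Le} and \cite[Chapter 8]{Stu}. The final count of lattice
points is the usual one \cite{St2}. All of these are proved below in the form
in which they are needed. What appears to be new is the explicit polytope and
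its direct verification in Lemma \ref{lem:faces}, where integrality takes the
place of a perturbation argument.

\section{Background}
\label{back}

This section fixes notation and records one lemma on pulling triangulations.
Basic facts on convex polytopes can be found in \cite{Zi}. We write
$\NN = \{0,1,2,\dots\}$ and $[p] = \{1,\dots,p\}$. The empty set counts as a
proper face of every polytope, and as the facet of a point.

\vspace{0.1 in}
\noindent
{\bf Face enumeration.}
The \emph{$h$-polynomial} of a simplicial $d$-dimensional polytope $Q$ is
\[ h(Q,t) = \sum_{i=0}^d h_i t^i = \sum_S \, t^{|S|} (1-t)^{d-|S|}, \]
where $S$ ranges over the vertex sets of the proper faces of $Q$. The
necessity part of the $g$-theorem \cite{St3} \cite[Section 8.6]{Zi} states
that $h_i = h_{d-i}$ for all $i$ and that $(h_0, h_1-h_0,\dots,
h_{\lfloor d/2 \rfloor} - h_{\lfloor d/2 \rfloor - 1})$ is an $M$-vector,
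that is, the Hilbert function of a standard graded algebra. In particular
$1 = h_0 \le h_1 \le \cdots \le h_{\lfloor d/2 \rfloor}$.

\vspace{0.1 in}
\noindent
{\bf Triangulations and expansions.}
Let $P \subseteq \RR^q$ be an $m$-dimensional polytope with integer vertices,
ordered as $\tau = (v_p, v_{p-1},\dots,v_1)$. We identify $P$ with
$P \times \{1\} \subseteq \RR^{q+1}$, and write $E$ for its linear span and
$C$ for the cone it generates. Thus $\dim E = m+1$, and
$\erh(P,r)$ is the number of integer points of $C$ with last coordinate $r$.

The \emph{pulling}, or \emph{reverse lexicographic}, triangulation
$\Delta_\tau$ of $P$ has the following maximal simplices \cite{St2}
\cite[Section 2]{At}. Take a flag $F_0 \subset F_1 \subset \cdots \subset
F_m = P$ of faces with $\dim F_i = i$, and select in each $F_i$ the vertex
of least index. Whenever the $m+1$ selected vertices are distinct, they span
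a maximal simplex. We record faces of $\Delta_\tau$ by their sets of
indices, so that they are subsets of $[p]$.

More generally, the pulling triangulation of a polytopal complex $\fF$ is
built recursively. One triangulates the subcomplex $\fF \setminus v$ of faces
missing the vertex $v$ of least index, and then adds simplices containing
$v$. Hence, if $\fF(P)$ is the complex of all faces of $P$, then
\begin{equation}
\Delta = \{ S \in \Delta_\tau : S \cap [n] = \emptyset \}
\label{eq:delta}
\end{equation}
is the pulling triangulation of $\fF(P) \setminus \{v_1,\dots,v_n\}$ for the
ordering $(v_p,\dots,v_{n+1})$.

An \emph{expansion} of $x \in C$ is a vector $c \in \RR^p_{\ge 0}$ with
$x = \sum_j c_j v_j$. For instance, the indicator vector $\one_S$ of
$S \subseteq [p]$ is an expansion of $v_S = \sum_{j \in S} v_j$. Because
$\Delta_\tau$ is a triangulation, each $x \in C$ has exactly one expansion
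whose support is a face of $\Delta_\tau$. We call it the \emph{standard}
expansion. The ordering $\tau$ is \emph{compressed} if $\Delta_\tau$ is
unimodular, that is, if the vertices of each maximal simplex form a basis of
the group $E \cap \ZZ^{q+1}$. We use this hypothesis only through its
immediate consequence:
\begin{equation}
\text{integer points of $C$ have integer standard expansions.}
\label{eq:int}
\end{equation}

\begin{lemma}
{\rm (i)} A set $S \subseteq [p]$ is a face of $\Delta_\tau$ if and only if
\begin{itemize}
\item[$(*)$] for each $j \in [p]$, some facet of $P$ misses $v_j$ and
contains every $v_k$ with $k \in S$ and $k > j$.
\end{itemize}

\noindent
{\rm (ii)} The standard expansion of $x \in C$ is its lexicographically
largest expansion.
\label{lem:lex}
\end{lemma}
\begin{proof}
Let $S \in \Delta_\tau$ lie in the maximal simplex given by the flag $(F_i)$,
and let $j \in [p]$. Take the largest $F_i$ all of whose vertices have index
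greater than $j$, or the empty face if there is none. This face contains every
$v_k$ with $k \in S$ and $k > j$, and it misses $v_j$. It is an intersection
of facets, one of which must miss $v_j$. So $S$ satisfies $(*)$.

Next let $c \ne c'$ be expansions of $x$ which first differ in position $j$,
and suppose that the support of $c$ satisfies $(*)$. Choose a linear form
$\ell \ge 0$ on $C$ which cuts out the facet that $(*)$ provides for $j$.
Applying $\ell$ to $\sum_{k \ge j} c_k v_k = \sum_{k \ge j} c'_k v_k$ gives
$c_j \ell(v_j) \ge c'_j \ell(v_j)$, so $c_j > c'_j$. Thus an expansion whose
support satisfies $(*)$ is lexicographically largest, and (ii) follows. If
$S$ satisfies $(*)$, the same fact shows that $\one_S$ is the largest
expansion of $v_S$. By (ii) it is standard, so $S \in \Delta_\tau$.
\end{proof}

\section{Special simplices}
\label{special}

We keep the notation of Section \ref{back}. From now on we assume that
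(\ref{eq:int}) holds and that $v_1,\dots,v_n$ span a \emph{special simplex}
in $P$. This means that they are affinely independent and that every facet of
$P$ misses exactly one of them.

\begin{lemma}
If $S \in \Delta_\tau$ then $S \cup [n] \in \Delta_\tau$.
\label{lem:join}
\end{lemma}
\begin{proof}
The facets which witness $(*)$ for $S$ also witness it for $S \cup [n]$. For
$j > n$ the requirement is unchanged, and for $j \le n$ a facet missing $v_j$
contains the other special vertices.
\end{proof}

Let $W$ be the quotient of $E$ by the linear span of $v_1,\dots,v_n$. It has
dimension $d = m-n+1$. Let $\pi: E \to W$ be the projection and set
\begin{equation}
u_j = \frac{\pi(v_j)}{1-2^{-j}} \quad (n < j \le p), \qquad\quad
Q = \conv \, \{0, u_{n+1},\dots,u_p\}.
\label{eq:Q}
\end{equation}
The point $v_1 + \cdots + v_n$ lies on no facet of $C$, so it is interior to
$C$. Its image is $0$, and therefore $\pi(C) = W$. In other words, the $u_j$
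positively span $W$, so $0$ is interior to $Q$ and $\dim Q = d$. (The point
$0$ is listed in (\ref{eq:Q}) only to cover the case $d=0$.)

\begin{lemma}
Let $S \subseteq [p] \setminus [n]$. The points $u_j$ with $j \in S$ lie on a
common proper face of $Q$ if and only if $S \in \Delta$.
\label{lem:faces}
\end{lemma}
\begin{proof}
Suppose that they lie on a proper face. Since $0$ is interior to $Q$, some
linear form $\varphi$ on $W$ is at most $1$ on $Q$ and equals $1$ at these
points. Put $w_j = 1$ for $j \le n$ and $w_j = 2^{-j}$ for $j > n$. Then
$\varphi(\pi(v_j)) \le 1 - w_j$ for all $j \in [p]$, with equality for
$j \in S$.

Let $c$ be the standard expansion of $v_S$ and let $z = c - \one_S$. We have
$\sum_j z_j v_j = 0$, whose last coordinate reads $\sum_j z_j = 0$. Since
$z_j \ge 0$ for $j \notin S$,
\begin{equation}
0 = \sum_j z_j \, \varphi(\pi(v_j)) \le \sum_j z_j (1 - w_j)
= - \sum_j z_j w_j.
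\label{eq:ineq}
\end{equation}
Assume that $z \ne 0$ and let $z_k$ be its first nonzero entry. This entry is
positive by Lemma \ref{lem:lex} (ii), so $z_k \ge 1$ by (\ref{eq:int}). All
entries of $z$ are at least $-1$, and the first $n$ are nonnegative. Hence
\[ \sum_j z_j w_j \ \ge \ w_k - \sum_{\max(k,n) < j \le p} 2^{-j} \ > \ 0, \]
contrary to (\ref{eq:ineq}). So $\one_S = c$ is standard and $S \in \Delta$.

Conversely, let $S \in \Delta$. Every point of $W$ lies in the cone over a
proper face of $Q$. So we can write $\pi(v_S) = \sum_{j \in T} b_j \pi(v_j)$
with all $b_j > 0$, where $T \subseteq [p] \setminus [n]$ and the $u_j$ with
$j \in T$ lie on a proper face. By the first part $T \in \Delta$. Lifting to
$E$, and moving negative terms to the other side, we get
\[ v_S + \sum_{i=1}^n a_i v_i \ = \ \sum_{j \in T} b_j v_j +
\sum_{i=1}^n a'_i v_i \]
with $a_i, a'_i \ge 0$. By Lemma \ref{lem:join} both sides are standard
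expansions. They must coincide, so $S = T$.
\end{proof}

We can now prove the main theorem of \cite{At}, with the polytope specified.

\begin{theorem} {\rm (cf.\ \cite[Theorem 3.5]{At})}
Let $\tau = (v_p,\dots,v_1)$ be a compressed ordering of the vertices of an
$m$-dimensional integer polytope $P$, in which $v_1,\dots,v_n$ span a special
simplex. Then the polytope $Q$ of {\rm (\ref{eq:Q})} has the following
properties.
\begin{enumerate}
\itemsep=0pt
\item[(i)] It is simplicial of dimension $d = m-n+1$, and its boundary complex
is isomorphic to the reverse lexicographic triangulation of
$\fF(P) \setminus \{v_1,\dots,v_n\}$ for the ordering $(v_p,\dots,v_{n+1})$.
\item[(ii)] Its $h$-polynomial satisfies
\[ \sum_{r \ge 0} \, \erh(P,r) \, t^r = \frac{h(Q,t)}{(1-t)^{m+1}}. \]
\end{enumerate}
The coefficients $h_0,\dots,h_d$ of this numerator therefore obey the
conditions of the $g$-theorem. They are symmetric, and
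$1 = h_0 \le h_1 \le \cdots \le h_{\lfloor d/2 \rfloor}$.
\label{thm:main}
\end{theorem}
\begin{proof}
(i) Let $G$ be a proper face of $Q$ and let $S = \{j : u_j \in G\}$. By Lemmas
\ref{lem:faces} and \ref{lem:join}, $S \cup [n]$ is a face of $\Delta_\tau$.
So the $v_j$ with $j \in S \cup [n]$ are linearly independent, and hence so
are the $u_j$ with $j \in S$. Thus $G$ is a simplex with exactly these
vertices. Lemma \ref{lem:faces} now identifies the boundary complex of $Q$
with the complex $\Delta$ of (\ref{eq:delta}).

\noindent
(ii) By (\ref{eq:int}), standard expansions put the integer points of $C$ in
bijection with the vectors $c \in \NN^p$ supported on a face of $\Delta_\tau$.
The last coordinate of the point is $\sum_j c_j$. By Lemma \ref{lem:join},
the entries $c_1,\dots,c_n$ are arbitrary, and the only condition on the
others is that their support belongs to $\Delta$. Therefore
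\[ \sum_{r \ge 0} \, \erh(P,r) \, t^r = \frac{1}{(1-t)^n} \sum_{S \in \Delta}
\left( \frac{t}{1-t} \right)^{|S|} = \frac{h(Q,t)}{(1-t)^{n+d}}, \]
and $n+d = m+1$.
\end{proof}

The applications to order polytopes, Diophantine systems and magic labelings
in \cite{At} are derived there from this theorem and need no change. We spell
out the case of magic squares, since Lemma \ref{lem:lex} also supplies the
required integrality, originally due to Stanley \cite[Example 2.4 (b)]{St2}.

\vspace{0.1 in}
\noindent
{\bf Magic squares.}
Let $P$ be the polytope of doubly stochastic $n \times n$ matrices. It has
dimension $m = (n-1)^2$, each of its facets has an equation $x_{ab} = 0$, and
$\erh(P,r) = H_n(r)$. By the Birkhoff--von Neumann theorem its vertices are
the permutation matrices. We number them as in Section \ref{intro}.

\vspace{0.1 in}
\noindent
\emph{Proof of Theorem \ref{thm:magic}.}
Each position $(a,b)$ lies in the support of exactly one of $v_1,\dots,v_n$,
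so these matrices span a special simplex. Let $c$ be the standard expansion of
a magic square $x$. For each $j$, condition $(*)$ gives a position $(a,b)$ at
which $v_j$ has entry $1$, while every $v_k$ with $k > j$ and $c_k > 0$ has
entry $0$. Hence
\[ c_j = x_{ab} - \sum_{k<j} c_k \, (v_k)_{ab}, \]
which is an integer by induction on $j$. This proves (\ref{eq:int}), the only
consequence of compressedness that we used. So the conclusions of Theorem
\ref{thm:main} hold, with $d = (n-1)^2 - n + 1 = (n-1)(n-2)$.
\qed

\begin{example} {\rm
For $n=3$ the matrices $v_4, v_5, v_6$ are the transpositions, and
$v_4+v_5+v_6 = v_1+v_2+v_3$. Their images in the plane $W$ add up to zero, so
$Q$ is a triangle with the origin in its interior. We recover the classical
formula $\sum_{r \ge 0} H_3(r) \, t^r = (1+t+t^2)/(1-t)^5$.
}
\end{example}

\begin{thebibliography}{99}

\bibitem{APP}
K.A.~Adiprasito, S.A.~Papadakis and V.~Petrotou,
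\emph{Lattice polytopes and semigroup algebras: Generic Lefschetz properties
and Parseval--Rayleigh identities}, preprint, 2025, arXiv:2509.14152.

\bibitem{At}
C.A.~Athanasiadis,
\emph{Ehrhart polynomials, simplicial polytopes, magic squares and a
conjecture of Stanley}, J. Reine Angew. Math. {\bf 583} (2005), 163--174;
numbering as in arXiv:math/0312031.

\bibitem{BR}
W.~Bruns and T.~R\"omer,
\emph{$h$-vectors of Gorenstein polytopes},
J. Combin. Theory Ser. A {\bf 114} (2007), 65--76.

\bibitem{Eh}
E.~Ehrhart,
\emph{Sur les carr\'es magiques},
C. R. Acad. Sci. Paris S\'er. A {\bf 277} (1973), 651--654.

\bibitem{Le}
C.W.~Lee,
\emph{Regular triangulations of convex polytopes}, in Applied Geometry and
Discrete Mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci.
{\bf 4}, Amer. Math. Soc., 1991, pp.~443--456.

\bibitem{McS}
P.~McMullen and G.C.~Shephard,
Convex Polytopes and the Upper Bound Conjecture,
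Cambridge University Press, 1971.

\bibitem{RW}
V.~Reiner and V.~Welker,
\emph{On the Charney--Davis and Neggers--Stanley conjectures},
J. Combin. Theory Ser. A {\bf 109} (2005), 247--280.

\bibitem{St1}
R.P.~Stanley,
\emph{Linear homogeneous Diophantine equations and magic labelings of graphs},
Duke Math. J. {\bf 40} (1973), 607--632.

\bibitem{St2}
R.P.~Stanley,
\emph{Decompositions of rational convex polytopes},
Ann. Discrete Math. {\bf 6} (1980), 333--342.

\bibitem{St3}
R.P.~Stanley,
\emph{The number of faces of a simplicial convex polytope},
Adv. Math. {\bf 35} (1980), 236--238.

\bibitem{St4}
R.P.~Stanley,
Combinatorics and Commutative Algebra,
Birkh\"auser, 1983; second edition, 1996.

\bibitem{Stu}
B.~Sturmfels,
Gr\"obner Bases and Convex Polytopes,
Amer. Math. Soc., 1996.

\bibitem{Zi}
G.M.~Ziegler,
Lectures on Polytopes,
Springer, 1995.

\end{thebibliography}

\end{document}
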